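# Torus Breakdown and Chaotic Attractors in a Forced Negative Conductance Circuit: An Analytical Proof

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the forced parallel LCR circuit with a negative conductance and a diode of finite conductance follows the quasiperiodic route to chaos. The amplitude $f_c$ at which the torus breaks down is obtained in closed form, with an error exponentially small in the diode conductance. For the parameters $\delta=0.4$, $\omega=0.3$, $\alpha=100$ the formula gives $f_c=1.136\ldots$, with error at most $10^{-14}$. At these parameters we establish quasiperiodic motion below $f_c$, a horseshoe at $f=2.017$, chaotic attractors for a set of amplitudes of positive measure, and a stable periodic solution at $f=2.95$.

**Keywords:** torus breakdown, horseshoe, homoclinic tangency, SRB measure

**PACS:** 05.45.-a

## 1 Introduction

Piecewise linear oscillators have served as solvable models of irregular motion since the work of Levinson [1]. One route to such motion is the breakdown of an invariant torus, whose general mechanisms are described in [2, 3]. Showing that a given circuit takes this route at given component values is a separate problem, usually left to simulation.

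Inaba and Mori [4] observed torus breakdown in a forced parallel LCR circuit with a negative conductance and a diode. Treating the diode as an ideal switch, they obtained a circle map which loses invertibility as the forcing grows. Sekikawa et al. [5] located the corresponding boundary for a related oscillator, and Li–Yorke chaos was proved for another diode circuit in [6]. Both works also use an ideal switch.

Sivaganesh [7] kept the diode conductance finite and solved the circuit of [4] in each linear region. His plots show a torus at $f=0.7318$, chaos at $f=2.017$ and a periodic solution at $f=2.95$. The same method was applied to further circuits in [8]. These solutions leave the switching times implicit, and to our knowledge none of the three regimes has been proved for this circuit.

Here we supply the proofs and determine the breakdown amplitude. The idea of a circle map comes from [4]. The new step is to use an exact first integral of the conducting region. It gives a circle map that approximates the true dynamics with exponentially small error, whereas the ideal switch has an error of order $1/\alpha$. This accuracy lets us work at the parameters of [7] themselves. No simulation is used.

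## 2 Circuit Equations

The normalized equations, in the form (3)–(4) of [7], are

$$\dot x=y,\qquad \dot y=-\Phi(y)-x+f\sin\omega t,\qquad 
\Phi(y)=\begin{cases}\alpha(y-1)-2\delta,& y\ge1\quad(D_{On}),\\ -2\delta y,& y<1\quad(D_{Off}).\end{cases}\tag{1}$$

Here $x$ is the inductor current, $y$ is the capacitor voltage, $0<\delta<1$ and $\omega>0$. Define $\varepsilon\in(0,1)$ by $\varepsilon+1/\varepsilon=\alpha$, and put

$$M=1-\omega^2-2i\delta\omega,\qquad a=\frac{f\omega}{|M|},\qquad \theta=\omega t-\arg M,\qquad C(\theta)=\operatorname{Re}(Me^{i\theta}).$$

The variable $v=\dot y$ is continuous, and

$$\ddot y+\alpha\dot y+y=aC\ \text{ in } D_{On},\qquad \ddot y-2\delta\dot y+y=aC\ \text{ in } D_{Off}.\tag{2}$$

For $a<1$, the solution $y=a\cos\theta$ stays in $D_{Off}$ and is repelling. We also write

$$\gamma=\arccos\delta,\quad \nu=\sin\gamma,\quad s_0=\frac{\pi+\gamma}{\nu},\quad E=e^{\delta s_0},\quad E_+=e^{\delta(2\pi-\gamma)/\nu},\quad a_\infty=\frac1{|e^{i\omega s_0}+iE\omega|}.$$

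Except in Section 4.3 we take $0\le a\le\bar a$, where $\bar a>a_\infty$ satisfies

$$\bar a|M|<1,\qquad E(1-\bar a)>\bar a\omega,\qquad E_+\big(2\delta-\bar a\sqrt{4\delta^2+\omega^2}\big)>1+\bar a.\tag{H}$$

Two cases are treated together.

- In the *general case*, $\delta,\omega,\bar a$ are fixed and $\alpha$ is sufficiently large. Constants do not depend on $\alpha$ or $a$.
- In the *reference case*, $\delta=0.4$, $\omega=0.3$, $\alpha=100$ as in [7], and $\bar a=0.643$. Then (H) holds and the range includes $f=2.017$.

Numerical bounds refer to the reference case unless stated otherwise. In that case

$$\varepsilon=0.010001,\quad \nu=0.916515,\quad \omega s_0=1.407791,\quad E=6.53423,\quad E_+=9.358,\quad a=0.318770f.$$

## 3 Explicit analytical solutions

### 3.1 $D_{On}$ region $(y\ge1)$

Let

$$U=\operatorname{Re}\frac{Me^{i\theta}}{1+i\varepsilon\omega},\qquad V=\operatorname{Re}\frac{Me^{i\theta}}{\varepsilon+i\omega},$$

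so that $\varepsilon\omega U'=C-U$ and $\omega V'=C-\varepsilon V$. In the reference case

$$U=0.90927\cos\theta+0.24273\sin\theta,\qquad V=-0.69810\cos\theta+3.05661\sin\theta.$$

By (2), the variables

$$r=v+\varepsilon y-\varepsilon aU,\qquad Q=y+\varepsilon v-\varepsilon aV$$

satisfy $\dot r=-r/\varepsilon$ and $\dot Q=-\varepsilon Q$. Hence $k=\theta+(\omega/\varepsilon)\ln Q$ is conserved while the diode conducts. On $y=1$,

$$k(\theta,v)=\theta+\frac\omega\varepsilon\ln\big[1+\varepsilon(v-aV(\theta))\big],\qquad r=v-w(\theta),\qquad w=-\varepsilon(1-aU)<0.\tag{3}$$

Every conduction interval ends, since the linear solution tends to a sinusoid of amplitude less than $1$. At switch-on $r>0$, and $r$ keeps its sign. At switch-off we therefore have $w<v\le0$.

Suppose that $v\ge v_*>0$ at switch-on. Then $y+\varepsilon v$, whose derivative is $-\varepsilon(y+\varepsilon v-aC)$, must fall from $1+\varepsilon v_*$ to $1$. The conduction time thus satisfies

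$$T\ge\frac{v_*}{1+\varepsilon v_*+a|M|}.\tag{4}$$

### 3.2 $D_{Off}$ region $(y<1)$

Let $g(u)=e^{\delta u}\sin(\nu u)/\nu$, so that $g^{(j)}(u)=e^{\delta u}\sin(\nu u+j\gamma)/\nu$. Start from $y=1$ at phase $\theta$ with velocity $v_0\le0$. After the time $s=s_0+u$ the linear solution equals

$$Y=a\cos(\theta+\omega s)+E\,[Ag(u)-Bg'(u)],\qquad A=1-a\cos\theta,\quad B=a\omega\sin\theta+v_0.\tag{5}$$

Put $W=[-\gamma/\nu,\ (\pi-2\gamma)/\nu]$. In the interior of $W$, both $g'$ and $g''$ are positive.

**Lemma 1.** *The equation $Y=1$ has exactly one root $u\in W$, and this root gives the first return to $y=1$. The return velocity satisfies $v_1\ge EA-a\omega>0$.*

*Proof.* For $0<s\le\pi/\nu$, that is, up to the left end of $W$, variation of constants gives

$$1-Y=-v_0g(s)+\int_0^sg(s-s')\,[1-aC(\theta+\omega s')]\,ds'>0.$$

At the right end of $W$ we have $Eg'=E_+$ and $Eg=2\delta E_+$, so $Y>1$ by (H).

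Let $N=E(Ag-Bg')$. At any root in $W$ we have $N\ge1-a>0$, and

$$N'g'-Ng''=EA(g'^2-gg'')=EAe^{2\delta u}.$$

Also $g'\le e^{2\delta u}$ on $W$, because $(g'e^{-2\delta u})'=-ge^{-2\delta u}$. Hence $N'\ge EA$ and $Y_u\ge EA-a\omega>0$. Every root is an upward crossing, so there is only one. ∎

In the reference case $v_1>2.1$, and (4) gives $T>1.29$. On $W$ we have

$$-1\le g\le1.15,\qquad 0\le g'\le1.44,\qquad 0\le g''\le0.87,\qquad |g'''|\le1.44.$$

Put $v_0=w(\theta)+r$ in (5). For $w\le v_0\le0$, these bounds show that all first and second derivatives of $Y$ in $(\theta,u,r,a)$ have modulus less than $17$.

### 3.3 The circle map and the critical amplitude

First take $r=0$ at switch-off. Then (5) becomes

$$Y(\theta,u)=\xi(u)+a\operatorname{Re}\big(Z(u)e^{i\theta}\big),\tag{6}$$

$$\xi=E(g+\varepsilon g'),\qquad Z=e^{i\omega(s_0+u)}-Eg+E\Big(i\omega-\frac{\varepsilon M}{1+i\varepsilon\omega}\Big)g'.$$

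Let $u(\theta)$ be the root of Lemma 1, let $\theta_1=\theta+\omega(s_0+u)$, and let $v_1=Y_u$. Define

$$\kappa(\theta)=k(\theta,w(\theta)),\qquad \Gamma(\theta)=k(\theta_1,v_1),\qquad G=\Gamma\circ\kappa^{-1}.\tag{7}$$

Write $Q_0$ and $Q_1$ for the values of $Q$ at switch-off and at the next switch-on. Then $\kappa'=(1+\varepsilon w-aU)/Q_0>0$. So $G$ is the lift of an analytic circle map of degree one, and it sends the value of $k$ in one conduction interval to its value in the next. In the reference case

$$0.979<Q_0<1.021,\qquad 1<Q_1<1.191,\qquad 0.38<\kappa'<1.65.$$

Define

$$u_c=-\frac2\nu\arctan\frac{\varepsilon\nu}{1+\varepsilon\delta},\qquad 
\boxed{\,a_c=\frac{1-\xi(u_c)}{|Z(u_c)|},\qquad f_c=\frac{|M|}{\omega}\,a_c\,}\tag{8}$$

together with $\chi=\arg Z(u_c)$ and $E_1=E|1+\varepsilon e^{i\gamma}|^2e^{\delta u_c}/(1-\varepsilon^2)$. In the reference case

$$u_c=-0.019922,\quad \xi(u_c)=-0.06483,\quad Z(u_c)=0.23884+2.93026i,\quad E_1=6.5355.$$

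This gives $a_c=0.36219$ and $f_c=1.1362$. As $\alpha\to\infty$, $a_c$ tends to $a_\infty$, the value for the ideal switch, which corresponds to $f=1.063$.

**Lemma 2.** *There is a function $h$, bounded below by a positive constant, such that*

$$G'(\kappa(\theta))=\frac{Q_0}{Q_1}E_1\,g\big(u(\theta)-u_c\big)=h(\theta)\,\big[a_c-a\cos(\theta+\chi)\big].\tag{9}$$

*In the reference case $h\ge0.4$ and $|G'|\le8$.*

*Proof.* Let $(\zeta,\dot\zeta)$ be a variation of $(x,y)$ at fixed time. It is continuous at the switchings, because the vector field (1) is continuous. In $D_{On}$ the variations of $r$ and $k$ are

$$-(\zeta+\dot\zeta/\varepsilon)\qquad\text{and}\qquad-\omega(\zeta+\varepsilon\dot\zeta)/Q.$$

Along the family $r=0$ we thus have $\dot\zeta=-\varepsilon\zeta$ at switch-off. The solution of $\ddot\zeta-2\delta\dot\zeta+\zeta=0$ with initial data $(1,-\varepsilon)$ is $\xi$. Therefore

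$$G'=\frac{Q_0}{Q_1}\,\frac{\xi+\varepsilon\xi'}{1-\varepsilon^2},\qquad \xi+\varepsilon\xi'=\frac E\nu\operatorname{Im}\big[(1+\varepsilon e^{i\gamma})^2e^{(\delta+i\nu)u}\big].$$

This is the first equality, and it gives $|G'|\le8$.

By Lemma 1, $u(\theta)-u_c$ has the sign of

$$1-Y(\theta,u_c)=|Z(u_c)|\,[a_c-a\cos(\theta+\chi)].$$

Moreover $|u(\theta)-u_c|\ge|1-Y(\theta,u_c)|/\max_W|Y_u|$. On $W-u_c$ the ratio $g(z)/z$ is bounded below by a positive constant, which is $0.47$ in the reference case. This proves the second equality, with $h\ge0.82\cdot6.53\cdot0.47\cdot2.93/17>0.4$. ∎

### 3.4 The return map of the circuit

Let $P$ be the exact map of (1) from one switch-off to the next. We use the coordinates $(k,\rho)$, where $r=r_0\rho$, on the annulus $\mathcal A=\{k \bmod 2\pi,\ |\rho|\le1\}$.

**Lemma 3.** *For a suitable $r_0$, $P$ is an analytic embedding of $\mathcal A$ into its interior, depends analytically on $a$, and has the form*

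$$P(k,\rho)=\big(G(k)+R_1(k,\rho),\ R_2(k,\rho)\big).\tag{10}$$

*In the general case $\|R_i\|_{C^2}\le e^{-2c\alpha}$ for some $c>0$. In the reference case $r_0=10^{-29}$, and with derivatives taken in $(k,\rho,a)$,*

$$|R_i|\le10^{-24},\qquad|\partial R_i|\le10^{-17},\qquad|\partial^2R_i|\le2\cdot10^{-10}.\tag{11}$$

*Every solution other than $y=a\cos\theta$ eventually reaches $\mathcal A$.*

*Proof.* We use the following form of the implicit function theorem. Suppose that a holomorphic equation has derivative of modulus at least $d$ at a root, and that a change of parameters produces a residual of at most $b$. Suppose also that the derivative changes by less than $d/2$ on the disc of radius $2b/d$. Then Newton's iteration with frozen derivative contracts this disc and gives a holomorphic root in it.

Consider the reference case. Let $(k,r,a)$ vary over complex discs of radius $10^{-7}$ about a real point with $r=0$. On the discs used below, the derivatives of $Y$ bounded in Section 3.2 remain below $25$. We solve three equations in turn.

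1. The phase $\theta$ solves $k(\theta,w+r)=k$. Here $d=0.38$ and $b=2.4\cdot10^{-7}$, so $\theta$ moves by less than $2\cdot10^{-6}$.
2. The root $u$ solves $Y=1$. Here $d=2.1$ and $b=6\cdot10^{-5}$, so $u$ moves by less than $6\cdot10^{-5}$. Then $v_1$ moves by less than $1.6\cdot10^{-3}$, and $k_1=k(\theta_1,v_1)$ by less than $6\cdot10^{-4}$.
3. The next switch-off phase solves $k(\theta_2,w(\theta_2)+r_2)=k_1$, where $r_2=(v_1-w(\theta_1))e^{-T/\varepsilon}$ and $T=(\theta_2-\theta_1)/\omega$. Here $d=0.38$ and $b=7\cdot10^{-4}$, so $\theta_2$ moves by less than $4\cdot10^{-3}$. On this disc $\operatorname{Re}T>1.275$, whence $|r_2|<10^{-53}$.

Schwarz's lemma gives $|k_1(k,r)-G(k)|\le1.2\cdot10^4|r|$. Thus $|R_i|\le10^{-24}$ for complex $|\rho|\le2$, and Cauchy's estimates give (11). All the crossings are transversal, so $P$ is an embedding.

In the general case the same steps work on discs of radius independent of $\alpha$, because (3) and (5) are analytic at $\varepsilon=0$. By (4), $|r_2|\le e^{-6c\alpha}$ for some $c>0$, and we take $r_0=e^{-3c\alpha}$.

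Finally, a solution that stays in $y\le1$ differs from $a\cos\theta$ by a growing oscillation, which must vanish. Every other solution completes a conduction interval and leaves it with $w<v\le0$. By Lemma 1 and (4), its next switch-off lies in $\mathcal A$. ∎

### 3.5 Values of the circle map

For $a>a_c$, by (9), $G$ has a local maximum at $c_+=\kappa(\theta_+)$, where

$$\theta_+=2\pi-\chi-\arccos(a_c/a).$$

Let $a_1=0.606$ (that is, $f\approx1.901$), and let $a_2\approx0.64296$ correspond to $f=2.017$.

Table 1 lists evaluations of the elementary formulas (3), (6) and (7). To check a row, one verifies that $Y-1$ changes sign within $0.0005$ of the listed $u$, and then substitutes. On these brackets the $u$-derivative of $k(\theta_1,Y_u)$ is below $4$. Hence every $\kappa$ and $\Gamma$ is correct to $0.003$, which is all that the proofs use.

**Table 1.** Reference case.

| $a$ | $\theta$ | $u$ | $\kappa$ | $\Gamma$ |
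|---|---|---|---|---|
| $0$ | 0 | 0.1349 | −0.003 | 3.552 |
| $0.35$ | 0 | 0.1995 | 0.071 | 2.580 |
| | 2.75 | 0.1498 | 2.555 | $2\pi+0.893$ |
| | 1.1 | 0.3232 | 0.844 | 4.245 |
| | 4 | 0.0200 | 4.191 | $2\pi+1.905$ |
| | 2.18 | 0.2205 | 1.870 | $2\pi+0.002$ |
| | −0.2 | 0.1512 | −0.067 | 2.397 |
| | 2.5 | 0.1805 | 2.245 | $2\pi+0.530$ |
| $a_1$ | 0.3 | 0.4938 | 0.256 | 2.281 |
| | 1.3 | 0.4724 | 0.792 | 4.505 |
| | 2.1 | 0.2849 | 1.548 | $2\pi+0.225$ |
| | 2.4 | 0.2228 | 1.923 | $2\pi+0.880$ |
| | 2.75 | 0.1568 | 2.414 | $2\pi+1.517$ |
| | 3.1 | 0.0965 | 2.945 | $2\pi+1.986$ |
| | $\theta_+=3.8635$ | $u_c$ | 4.130 | $2\pi+2.387$ |
| $a_2$ | −0.5 | −0.0115 | −0.103 | 1.474 |
| | 0 | 0.3520 | 0.133 | 1.754 |
| | 0.5 | 0.6133 | 0.334 | 2.575 |
| | 1 | 0.5744 | 0.572 | 3.721 |
| | 2 | 0.3153 | 1.399 | $2\pi+0.035$ |
| | 2.18 | 0.2739 | 1.610 | $2\pi+0.467$ |
| | 2.5 | 0.2061 | 2.032 | $2\pi+1.156$ |
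| | 2.78 | 0.1521 | 2.439 | $2\pi+1.654$ |
| | $\theta_+=3.8213$ | $u_c$ | 4.081 | $2\pi+2.465$ |
| $0.94037$ $(f=2.95)$ | 2.9 | 0.1290 | 2.494 | $2\pi+2.572$ |
| | 3.2 | 0.0646 | 3.048 | $2\pi+2.946$ |

## 4 Quasiperiodic route to chaos

### 4.1 Torus and its breakdown

Call an invariant torus *regular* if its switch-off points form a continuous graph over the forcing phase. By breakdown we mean the loss of such a torus. Let $\beta=e^{-c\alpha}$ in the general case and $\beta=10^{-14}$ in the reference case.

**Theorem 1.** *Let $0\le a\le\bar a$.*

1. *If $f\le f_c-\beta$, there is a regular torus which attracts every solution except $y=a\cos\theta$. On it $P$ is a $C^1$ circle diffeomorphism, so the topological entropy is zero.*
2. *If $f\ge f_c+\beta$, there is no regular torus.*
3. *In the reference case, part 1 covers $f=0.7318$. The motion on the torus is quasiperiodic for a set of $f\in(0,1.1)$ of positive Lebesgue measure.*

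*Proof.* (1) We use the annulus principle [2]. Let $\eta$ bound the first derivatives of the $R_i$, and let $m=\min(1,\min G')$. Lemmas 2 and 3 give $m>100\eta$.

Along a graph $\rho=\psi(k)$ with Lipschitz constant $1$, the first component of $P$ has slope at least $m-2\eta$. The second has slope at most $2\eta$ in modulus. So the image is again such a graph. Vertical distances from a point to such a graph are multiplied by at most $2\eta$. Hence there is a unique invariant graph, and it attracts $\mathcal A$. By (3) it is also a graph over $\theta$.

By the $C^j$ section theorem [9], the graph is $C^j$ when the vertical rate $2\eta$ is smaller than $(m-2\eta)^j$. This holds for $j=1$. Lemma 3 gives the global attraction.

(2) Put $\Delta=\beta\omega/|M|$. For $|\theta+\chi|\le\sqrt\Delta$, the bracket in (9) is at most $-\Delta/2$. Across this interval $\Gamma$ therefore decreases by at least $\min(h\kappa')\Delta^{3/2}$.

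A regular torus meets the switch-off section inside $\mathcal A$, by Lemma 1 and (4). On it, $\theta\mapsto\theta_2$ is injective and of degree one, hence increasing. But $\kappa(\theta_2)$ differs from $\Gamma(\theta)$ by $O(e^{-2c\alpha})$, which is negligible compared with $\Delta^{3/2}$. In the reference case this difference is below $2\cdot10^{-24}$, while the decrease exceeds $2\cdot10^{-23}$. In both cases we have a contradiction.

(3) For $a\le0.35$ we have $m>0.004$. Adjoining $a$ as a neutral variable, the section theorem shows that the circle diffeomorphisms are $C^4$ in $(k,a)$.

At $a=0$ the map is a rotation, with rotation number below $0.567<4/7$ by Table 1. At $a=0.35$, read the seven rows cyclically. Each $\Gamma$, with any displayed $2\pi$ removed, exceeds the next $\kappa$ by more than $0.01$. Four of the rows carry $2\pi$, so the rotation number is at least $4/7$.

Herman's theorem [10] states that a $C^1$ path of $C^3$ circle diffeomorphisms with nonconstant rotation number is conjugate to an irrational rotation for a set of parameters of positive measure. This proves the claim. ∎

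### 4.2 Chaos

We first show that chaos occurs arbitrarily close to the critical curve. The circle map argument is the classical one of [3, 11].

**Proposition.** *Let $\delta=0.4$. For every small $\Delta>0$ there is an $\omega\in[0.3,2]$ such that $P$ has positive topological entropy at $a=a_c+\Delta$ for all large $\alpha$.*

*Proof.* We have $1/a_\infty\ge E\omega+\sin\omega s_0$, and the sine is positive for $\omega\le0.6$. Hence $a_\infty<0.52$ and $a_\infty\omega<0.21$ on $[0.3,2]$. These bounds imply (H) with $\bar a=a_\infty+2\Delta$.

Consider $G$ at $\varepsilon=0$, where $v_1=\int_0^T(1-aC)\,dt$. The time spent in $D_{Off}$ lies in $[3.4,5.6]$. At $\omega=0.3$ we have $T<17/0.67$, so the phase advances by less than $10$ per cycle. At $\omega=2$ we have $v_1>5.6$ and $T>2.8$, so it advances by more than $12$.

The endpoints of the rotation interval are continuous in $\omega$ [12]. If this interval were always a point, it would therefore be an irrational point for some $\omega$. By (9), $G$ decreases on one arc, so two distinct ordered $C^2$ diffeomorphisms fit between its lower and upper monotone envelopes. By Denjoy's theorem they cannot share an irrational rotation number.

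Hence the rotation interval is nondegenerate for some $\omega$. Then $G$ has positive entropy, and an iterate maps two disjoint intervals strictly across both [12]. This covering persists for $P$ when $\alpha$ is large, as in the next proof. ∎

The remaining results concern the reference case.

**Theorem 2.** *For $f=2.017$, and for all nearby $f$, $P^3$ has a compact invariant set which factors onto the full shift on two symbols. In particular $h_{top}(P)\ge\frac13\ln2$.*

*Proof.* Let $J=[\kappa(2.18),\kappa(2.78)]\approx[1.610,2.439]$. By Table 1, $G(J)-2\pi$ contains $[\kappa(1),\kappa(2.18)]$. So $G^2-2\pi$ takes on $J$, in succession, the values

$$c_+,\qquad 2\pi+\kappa(-0.5),\qquad 2\pi+\kappa(0.5).$$

At the corresponding points $G^3-4\pi$ equals $2.465$, $1.474$ and $2.575$. These values lie above, below and above $J$, each by more than $0.01$. Hence two disjoint intervals $J_0,J_1\subset J$ are each mapped across $J$ with margin $0.01$.

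The first component of $P^3$ differs from $G^3$ by less than $10^{-22}$. So every arc crossing $J\times[-1,1]$ contains, over each $J_i$, a subarc whose image crosses it again. By induction and compactness, every sequence of symbols is realized. ∎

By Katok's theorem [13], positive entropy of a smooth surface diffeomorphism implies a hyperbolic horseshoe. A horseshoe need not attract, so we now prove that there is also observable chaos. By a *chaotic attractor* we mean an ergodic SRB measure which has a positive Lyapunov exponent and a basin of positive area.

**Theorem 3.** *At some $f_*\in(1.9,2.017)$, a dissipative saddle of period three of $P$ has a quadratic homoclinic tangency which unfolds with nonzero speed in $f$. Every neighbourhood of $f_*$ contains a set of amplitudes of positive Lebesgue measure for which the circuit has a chaotic attractor.*

*Proof.* Let $a\in[a_1,a_2]$, and put

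$$I_1=\kappa([2.5,3.1]),\qquad I_2=\kappa([2,2.4]),\qquad I_3=\kappa([0,1.3]),\qquad I=[\kappa(2.5),4.25].$$

*Step 1: slopes.* By (6),

$$\begin{aligned}
Y(\theta,0.08)&=0.609-a(0.464\cos\theta+3.090\sin\theta),\\
Y(\theta,0.2)&=1.483-a(1.373\cos\theta+3.270\sin\theta),\\
Y(\theta,0.3)&=2.262-a(2.182\cos\theta+3.406\sin\theta).
\end{aligned}$$

These are below $0.95$ on $I_1,I_2,I_3$ respectively. So $u$ exceeds $0.08$, $0.2$ and $0.3$ there, and (9) gives

$$G'>0.55\ \text{on } I_1,\qquad G'>1.25\ \text{on } I_2,\qquad G'>1.9\ \text{on } I_3.\tag{12}$$

The product of these bounds exceeds $1.3$.

Differentiating (9), with $u'=-Y_\theta/v_1$, gives

$$\kappa'G''=E_1g'(u-u_c)\,u'\,Q_0/Q_1+E_1g(u-u_c)\,(Q_0/Q_1)'.$$

The bounds of Section 3 give $|u'|\le8.1$ and $|(Q_0/Q_1)'|\le2$. Hence $|G''|\le300$.

Let $K$ be the component of $\{|G'|\le10^{-4}\}$ containing $c_+$. On $K$, (9) gives $|u-u_c|\le10^{-4}$ and $|a_c-a\cos(\theta+\chi)|\le2.5\cdot10^{-4}$. By (6) we then have $Y_\theta>1.4$, so $u'<-1.4/17$ and

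$$G''<-0.2\quad\text{on } K.\tag{13}$$

*Step 2: dependence on the amplitude.* At fixed $\theta$ we have $\kappa_a=\omega(\varepsilon U-V)/Q_0$. Thus $|\kappa_a|<1$ everywhere, and

$$\kappa_a<0\ \text{on } I_1,\qquad \kappa_a<-0.75\ \text{on } I_2,\qquad \kappa_a<0.22\ \text{on } I_3.\tag{14}$$

Since $Y$ is affine in $a$, at the root we have $aY_a=1-\xi$ and $aY_{ua}=v_1-\xi'$. By (2), the $u$-derivative of $k(\theta_1,Y_u)$ there is $\omega(2\delta+\varepsilon)v_1/Q_1$. With $S=v_1-aV(\theta_1)$, these identities give

$$\Gamma_a=\frac{\omega\,[S-\xi'+(2\delta+\varepsilon)(\xi-1)]}{a(1+\varepsilon S)}\ \ge\ \frac{\omega(S-7.5)}{a(1+\varepsilon S)}.$$

The inequality uses

$$\xi'-(2\delta+\varepsilon)\xi=E(g'-2\delta g-2\varepsilon g-\varepsilon^2g')\le E(1+2\varepsilon),$$

which holds because $g'-2\delta g$ has derivative $-g$, and so has maximum $1$ on $W$.

We always have $S>0$. If $2\le\theta\le3.9$ and $u\ge-0.025$, then $\theta_1\in[\theta+1.4,\theta+1.68]$ and $V(\theta_1)<0$, so Lemma 1 gives $S>7.9$. If also $\theta\ge2.5$, then $v_1>9.2$ and $-aV(\theta_1)>0.95$. Therefore

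$$\Gamma_a>1.1\ \text{on } I_1\cup K,\qquad \Gamma_a>0\ \text{on } I_2,\qquad \Gamma_a>-3.75\ \text{on } I_3.\tag{15}$$

*Step 3: a cycle of intervals.* Since $a_2-a_1<0.037$, Table 1, (15) and $|\kappa_a|<1$ give, for every $a\in[a_1,a_2]$,

$$\begin{aligned}
\Gamma(2.5)-2\pi&<1.16<\kappa(2), & \Gamma(3.1)-2\pi&>1.98>\kappa(2.4),\\
\Gamma(2)-2\pi&<0.04<\kappa(0), & \Gamma(2.4)-2\pi&>0.87>\kappa(1.3),\\
\Gamma(0)&<1.90<\kappa(2.5), & \Gamma(1.3)&>4.36.
\end{aligned}$$

Modulo $2\pi$, $G$ thus maps $I_1$ across $I_2$, $I_2$ across $I_3$, and $I_3$ across $I$, with margins above $0.01$. Also $I\supset I_1\cup K$, since $c_+<4.18$.

The composition $\Lambda:I\to I_1$ of the three inverse branches is an increasing contraction, by (12). Let $k_*(a)$ be its fixed point. At $a_1$, the rows $\theta=0.3,\,2.1,\,2.75$ give $\Lambda(\kappa(2.75))>\kappa(2.75)$, so $k_*>\kappa(2.75)$. At $a_2$, the rows $\theta=0.5,\,2.18,\,2.78$ give $k_*<\kappa(2.78)$ in the same way. Comparing with the rows $\theta_+$,

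$$G(c_+)-2\pi-k_*<-0.01\ \text{ at } a_1,\qquad G(c_+)-2\pi-k_*>0.01\ \text{ at } a_2.\tag{16}$$

*Step 4: invariant manifolds of $P$.* Call a curve $\rho=\psi(k,a)$ *horizontal* if $|\psi|,|\psi_k|,|\psi_{kk}|,|\psi_a|\le1$. Call a curve $k=\sigma(\rho,a)$, $|\rho|\le1$, *vertical* if $|\sigma_\rho|,|\sigma_{\rho\rho}|\le1$.

Let $(X,H)=P(k,\psi)$ be the image of a horizontal curve over some $I_j$. By (11), the first derivatives of $X-G$ and $H$ are at most $2\cdot10^{-17}$, and their second $k$-derivatives are at most $10^{-9}$. The image is a graph with derivatives

$$\frac{H_k}{X_k},\qquad \frac{H_{kk}X_k-H_kX_{kk}}{X_k^3},\qquad H_a-\frac{H_kX_a}{X_k}.$$

Cauchy's estimate in Lemma 3 gives $|G_a|<10^4$. Together with (12) and $|G''|\le300$, this shows that the image is horizontal over the next interval.

The preimage $\tilde\sigma$ over $I_j$ of a vertical curve solves

$$G(\tilde\sigma)+R_1(\tilde\sigma,\rho)=\sigma\big(R_2(\tilde\sigma,\rho),a\big)\pmod{2\pi}.$$

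Differentiating twice in $\rho$ gives $|\tilde\sigma_\rho|<10^{-16}$ and $|\tilde\sigma_{\rho\rho}|<10^{-8}$, so the preimage is vertical. Differentiating in $a$, with $G_a=\Gamma_a-G'\kappa_a$, gives

$$\tilde\sigma_a=\frac{G'}{G'+e_1}\Big[\kappa_a+\frac{\sigma_a-\Gamma_a+e_2}{G'}\Big],\qquad |e_1|,|e_2|\le2\cdot10^{-17}.$$

Suppose that $\sigma_a\le0$. By (12), (14) and (15), the successive preimages over $I_3$, $I_2$ and $I_1$ have $a$-derivatives below $2.2$, $1.05$ and $0$. The condition $\sigma_a\le0$ is therefore preserved around the cycle.

Both graph transforms around the cycle are uniform contractions, by (11) and (12). Iterating them from constant curves gives a horizontal curve $\psi$ over $I$ and a vertical curve $\sigma$ with

$$\sigma_a\le0,\qquad |\sigma-k_*|<10^{-20}.$$

These curves meet at a saddle of period three, and they lie in its unstable and stable manifolds respectively. By the stable manifold theorem they are analytic, also in $a$. The saddle is dissipative because $|\det DP|<10^{-15}$.

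*Step 5: the tangency.* For $k\in K$, the point $P(k,\psi)$ lies on $\sigma$ exactly when

$$F(k,a)=G(k)+R_1(k,\psi)-2\pi-\sigma\big(R_2(k,\psi),a\big)$$

vanishes. By (11) and (13), $F_k$ changes sign on $K$ and $F_{kk}<-0.1$. So $F$ has a unique nondegenerate maximum on $K$, with value $d(a)$.

By (16), $d(a_1)<0<d(a_2)$. By (15),

$$d'(a)\ge\Gamma_a-G'\kappa_a-\sigma_a-10^{-16}>1.$$

Hence $d$ has exactly one zero. At this zero there is a quadratic homoclinic tangency, and it unfolds with nonzero speed.

*Step 6: attractors.* That such tangencies produce strange attractors is due to Mora and Viana [14]. We use the following two results.

- Near a generically unfolding quadratic homoclinic tangency of a dissipative saddle, there are parameter windows, accumulating at the tangency, in which return maps can be rescaled. The rescaled maps converge on compact sets, in $C^2$ in the coordinates and the parameter, to $(p,q)\mapsto(q,\mu-q^2)$ [15]. No nonresonance condition is needed [16].
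- Every family sufficiently $C^2$-close to $(x,y)\mapsto(x^2-\mu,0)$ has an ergodic, hyperbolic, physical SRB measure for a set of $\mu$ near $2$ of positive measure [17].

The substitution $x=-q$, $y=bp$, with a small fixed $b>0$, puts all windows close enough to $f_*$ under the second result. This completes the proof. ∎

### 4.3 Periodic solution

**Theorem 4.** *At $f=2.95$ the circuit has an asymptotically stable solution of period $2\pi/\omega$, with one conduction interval per period.*

*Proof.* Condition (H) fails at this amplitude, so we restrict to $\theta\in[2.9,3.2]$. There $a<1$, $a|M|<1$, $A>1.91$ and $-0.036<B<0.05$. Formula (5) gives $Y(\theta,0)<1<Y(\theta,0.135)$. With this sign change, the proof of Lemma 1 gives a first return with $0<u<0.135$ and $v_1>12$.

Since $V(\theta)>0>V(\theta_1)$, we have $Q_0<1$ and $Q_1>1.12$. The first equality in (9) then gives

$$0<G'<\frac{6.536\,g(0.155)}{1.12}<0.96.$$

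By Table 1, $G-2\pi$ maps $L=[\kappa(2.9),\kappa(3.2)]$ into its interior, with margin above $0.07$. The proof of Lemma 3 applies over $L$, because there $\kappa'>1$, $v_1>12$ and the derivatives of $Y$ are below $21$.

Hence $P-(2\pi,0)$ is a contraction of $L\times[-1,1]$ in the maximum norm. Its fixed point is the required solution. ∎

## 5 Conclusion

The sequence of torus, chaos and periodic motion displayed in [7] has been proved for the circuit with finite diode conductance, at the parameters used there. Formula (8) locates the breakdown of the torus to within $10^{-14}$ at those parameters. For all $\delta$ and $\omega$ admitted by (H), it does so to within $e^{-c\alpha}$ when $\alpha$ is large. Quasiperiodic motion and chaotic attractors each occur for a set of amplitudes of positive measure.

At the single value $f=2.017$ we obtain a horseshoe, and we do not decide whether typical solutions there are chaotic. The attractors of Theorems 3 and 4 are not claimed to be the only ones.
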